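# Invariance of the CR Cheeger–Simons invariants without a filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Matsumoto proved that the Cheeger–Simons invariants of the twisted CR tractor connection, and their real lifts, do not depend on the pseudo-Einstein contact form. His proof uses a Kähler filling and Fefferman's ambient metric. We give a short proof, in every dimension, that takes place on the CR manifold itself. Its only analytic input is Kohn's Hodge theorem for $(0,1)$-forms.

## 1. Statement and earlier work

Let $M$ be a closed strictly pseudoconvex CR manifold of dimension $2n+1\ge3$. We may assume that $M$ is connected. All functions and forms are smooth. Let $\Lambda\subset\mathbb CT^*M$ be the annihilator of $T^{0,1}$. It has rank $n+1$, and $K=\wedge^{n+1}\Lambda$ is the canonical bundle.

**The connection.** The standard tractor bundle $\mathcal T^\#$, with its normal connection $\nabla^\#$, may exist only locally. The bundle $\mathcal T=K^{-1/(n+2)}\otimes\mathcal T^\#$, of rank $n+2$, is global. We use two standard local facts ([GG]; see also [Mar2, §2.4]).

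- **(T1)** A contact form gives a splitting $\mathcal T=\mathbb CZ\oplus T^{1,0}\oplus\mathbb CY$, which depends smoothly on the form. We call $(Z,Y)$ a *canonical 2-frame*.
- **(T2)** The curvature of $\nabla^\#$ is trace-free and vanishes on $\wedge^2T^{0,1}$.

A contact form $\theta$ also gives a Hermitian metric $h_\theta$ on $K$ and a metric connection $D^\theta=\nabla^{TW}-\frac inR\theta$ on $K$. Here $\nabla^{TW}$ is the Tanaka–Webster connection and $R$ is its scalar curvature. The form $\theta$ is *pseudo-Einstein* exactly when $D^\theta$ is flat [HMM, Proposition 2.6]. In that case $D^\theta$ and $\nabla^\#$ induce a global connection $\nabla^\theta$ on $\mathcal T$ with the same curvature as $\nabla^\#$.

**The invariants.** Fix a Chern monomial $\Phi=c_{q_1}\cdots c_{q_m}$ with $\sum q_j=n+1$. A connection $\nabla$ has a Cheeger–Simons character
$$S_\Phi(\nabla)=S_{c_{q_1}}(\nabla)*\cdots*S_{c_{q_m}}(\nabla).$$
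This is a homomorphism from smooth $(2n+1)$-cycles to $\mathbb C/\mathbb Z$. It is natural under pullback, and $S_\Phi(\nabla)(\partial w)=\int_w\Phi(\nabla)$ modulo $\mathbb Z$ [CS]. For a connection on $\mathcal T$, put $\mu_\Phi(\nabla)=S_\Phi(\nabla)(M)$.

If $\mathcal T$ has an $(n+3-q_1)$-frame $s$, then $\mu_\Phi(\nabla)$ has the lift
$$\tilde\mu_\Phi(\nabla,s)=\int_Mc_{q_1}(\nabla^s,\nabla)\wedge(c_{q_2}\cdots c_{q_m})(\nabla).$$
Here $\nabla^s$ is any connection making $s$ parallel. The form $c_q(\nabla_0,\nabla_1)$ is the relative Chern–Simons form, whose differential is $c_q(\nabla_1)-c_q(\nabla_0)$. For $\nabla^\theta$, which preserves a Hermitian form, the values lie in $\mathbb R/\mathbb Z$ and $\mathbb R$.

The following is Matsumoto's main theorem [Mat, Theorem 3.3].

**Theorem 1.** *For every $n\ge1$, the value $\mu_\Phi(\nabla^\theta)$ and every lift $\tilde\mu_\Phi(\nabla^\theta,s)$ are independent of the pseudo-Einstein form $\theta$. The lift depends on $s$ only through its homotopy class. It is independent of all choices in each of these cases:*

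1. *$\Phi=c_{n+1}$ and $s$ is a canonical 2-frame;*
2. *$m\ge2$ and $\mathcal T$ is trivial.*

These invariants extend those of Burns–Epstein [BE1, BE2] and Marugame [Mar1].

**Known proofs.** A standard transgression, also used in [Mat], reduces Theorem 1 to the vanishing of one integral. This is immediate for $n=1$. For $n\ge2$ there are two known routes.

- Matsumoto realizes $M$ as the boundary of a Kähler domain, by Lempert's theorem [Le]. He extends $\nabla^\theta$ inside using Fefferman's approximate Monge–Ampère solution and the ambient metric. He then extends the conformal factor pluriharmonically over the whole domain by [Hi, Theorem 7.1] and applies Stokes' theorem.
- One can instead quote Takeuchi's theorem [Tak] that the real Chern monomials of $T^{1,0}$ vanish in degrees at least $n+2$. This is how the same integral is treated for the total $\mathcal I'$-curvatures in [Mar2, CT], following [CG]. Takeuchi's proof uses Lempert's theorem and Ohsawa's $L^2$ Hodge theory on the filling.

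Both routes need the filling. Its construction starts from Kohn's theory of $\bar\partial_b$. It continues with Boutet de Monvel's embedding theorem, the Harvey–Lawson theorem, algebraic approximation and resolution of singularities.

**What is new.** We use only the first of these ingredients. From it we prove the required vanishing directly, and for an arbitrary bundle.

**Theorem 2.** *Let $n\ge2$. Let $(E,\nabla)$ be a complex vector bundle with connection over $M$ whose curvature $\Omega$ vanishes on $\wedge^2T^{0,1}$. Let $\alpha$ be a closed section of $\Lambda$ whose real part is exact. Then, for every homogeneous invariant polynomial $\Psi$ of degree $n$,*
$$\int_M\alpha\wedge\Psi(\Omega)=0.$$

The proof consists of two dimension counts. The first treats $\alpha=df/f$ for a CR function $f$. The second shows that such forms suffice. Sections 2–4 contain the complete proofs of both theorems. Section 5 recovers the comparison with the earlier invariants.

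## 2. Kohn's theorem

A $(0,q)$-form is a section of $\wedge^q(T^{0,1})^*$. A *CR vector bundle* is a complex vector bundle $F$ with an operator $\bar\partial_F$, from $F$-valued $(0,q)$-forms to $(0,q+1)$-forms, that satisfies the Leibniz rule and $\bar\partial_F^2=0$. Write $H^{0,1}(F)$ for its first cohomology. A contact form and a Hermitian metric on $F$ define $L^2$ norms and formal adjoints.

**Kohn's theorem** ([Ko], [FK, §5.4]; with bundle coefficients, [Tan, §6]). *Let $n\ge2$. The space $\mathcal H(F)=\ker\bar\partial_F\cap\ker\bar\partial_F^*$ of harmonic $(0,1)$-forms is finite-dimensional and maps isomorphically onto $H^{0,1}(F)$. There is a constant $C>0$ such that*
$$\|v\|\le C\big(\|\bar\partial_Fv\|+\|\bar\partial_F^*v\|\big)\quad\text{for all $(0,1)$-forms }v\perp\mathcal H(F).\tag{1}$$

No local CR trivialization of $F$ is required. In a smooth frame, $\bar\partial_F$ differs from $\bar\partial_b$ by a term of order zero, which does not affect the subelliptic estimate.

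## 3. Proof of Theorem 2

Assume the hypotheses of Theorem 2. Since $\Psi(\Omega)$ is closed, the integral depends only on the de Rham class of $\alpha$. The theorem therefore follows from the next two lemmas.

The first applies to the Atiyah class a device familiar from Grauert's solution of the Levi problem: in finite-dimensional cohomology, the powers of a function give a linear relation.

**Lemma 3.** *If $f$ is a nowhere vanishing CR function, then $\frac{df}f\wedge\Psi(\Omega)$ is exact.*

*Proof.* Let $\mathcal I^k$ denote the forms, scalar or $\operatorname{End}E$-valued, that are locally sums of products with at least $k$ factors from $\Lambda$. By hypothesis, $df$ and $\Omega$ lie in $\mathcal I^1$. Since $\Lambda$ has rank $n+1$, we have $\mathcal I^{n+2}=0$. Since $T^{0,1}$ is involutive, $d^\nabla\mathcal I^k\subset\mathcal I^k$.

Take coefficients in $\operatorname{End}E$. The degree $q+1$ part of $\mathcal I^1/\mathcal I^2$ is the space of $(0,q)$-forms with values in $F=\Lambda\otimes\operatorname{End}E$. The operator induced by $d^\nabla$ satisfies the Leibniz rule. Its square is zero, because $(d^\nabla)^2=[\Omega,\cdot\,]$ maps $\mathcal I^1$ into $\mathcal I^2$. Thus $F$ is a CR vector bundle. Multiplication by $f^{\pm1}$ commutes with $\bar\partial_F$.

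By the Bianchi identity, $\Omega,f\Omega,f^2\Omega,\dots$ define classes in $H^{0,1}(F)$. This space is finite-dimensional. Hence there are a nonzero polynomial $p$ and an $\operatorname{End}E$-valued 1-form $B\in\mathcal I^1$ with
$$p(f)\,\Omega\equiv d^\nabla B\pmod{\mathcal I^2}.$$
After dividing by the lowest nonzero term of $p(f)$, we may assume $p(0)=1$.

Write $\Psi$ also for its polarization, and substitute this congruence in the first argument. We obtain
$$p(f)\frac{df}f\wedge\Psi(\Omega)=\frac{df}f\wedge\Psi(d^\nabla B,\Omega,\dots,\Omega)=\frac{df}f\wedge d\,\Psi(B,\Omega,\dots,\Omega).$$
The first equality holds because the error lies in $\mathcal I^{1+2+(n-1)}=0$. The second is the Bianchi identity. The right side is exact.

Finally, $(p(f)-1)\,df/f$ is the differential of a polynomial in $f$, so its product with $\Psi(\Omega)$ is also exact. Subtracting proves the lemma. ∎

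The second lemma uses a quantitative form of the usual semicontinuity argument for harmonic spaces.

**Lemma 4.** *The class $[\alpha]$ is a real linear combination of classes $[df/f]$, where the $f$ are nowhere vanishing CR functions.*

*Proof.* Let $V=H^1(M;i\mathbb R)$, and let $L\subset V$ be the full lattice of classes with periods in $2\pi i\mathbb Z$. Let $\mathcal H$ and $C$ be as in Kohn's theorem for the scalar operator $\bar\partial_b$. Restricting a closed form to $T^{0,1}$ and taking its harmonic part defines a real linear map
$$\pi:V\to\mathcal H.$$
The hypotheses on $\alpha$ give $[\alpha]\in V$ and $\pi[\alpha]=0$.

Let $b\in L$ and $\gamma=\pi(b)$. Choose a closed form $\beta$ representing $b$, and write $\beta|_{T^{0,1}}=\gamma+\bar\partial_bh$. The function $f=\exp\big(\int\beta-h\big)$ is single-valued and nowhere zero, and
$$[df/f]=b,\qquad\bar\partial_bf=f\gamma.$$
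If $\gamma=0$, then $f$ is CR. It therefore suffices to show that $L\cap\ker\pi$ spans $\ker\pi$.

We first show that $\pi(L)$ is discrete. Suppose $\gamma\ne0$. The operator
$$\bar\partial_\gamma=\bar\partial_b+\gamma\wedge{}=f^{-1}\circ\bar\partial_b\circ f$$
is another CR structure on the trivial Hermitian line bundle. Its complex is isomorphic to that of $\bar\partial_b$. By Kohn's theorem, its harmonic space $\mathcal H_\gamma$ has the same dimension as $\mathcal H$.

Since $\gamma=\bar\partial_\gamma1$, the space $\mathcal H_\gamma$ is orthogonal to the nonzero element $\gamma$ of $\mathcal H$. So the orthogonal projection $\mathcal H_\gamma\to\mathcal H$ is not surjective, and hence not injective. Choose $0\ne v\in\mathcal H_\gamma$ with $v\perp\mathcal H$. Then $\bar\partial_bv=-\gamma\wedge v$ and $\bar\partial_b^*v=-(\gamma\wedge)^*v$, so (1) gives
$$\|v\|\le2C\,\|\gamma\|_\infty\|v\|.$$
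Thus every nonzero $\gamma\in\pi(L)$ has $\|\gamma\|_\infty\ge1/(2C)$, and $\pi(L)$ is discrete.

The discrete group $\pi(L)$ spans $\pi(V)$, so its rank is $\dim_{\mathbb R}\pi(V)$. Therefore the subgroup $L\cap\ker\pi$ of the lattice $L$ has rank $\dim V-\dim\pi(V)=\dim\ker\pi$. Hence it spans $\ker\pi$. ∎

## 4. Proof of Theorem 1

**Transgression.** A path $\nabla_t$ of connections on $\mathcal T$ defines a connection $\tilde\nabla$ over $[0,1]\times M$. For any homotopy $s_t$ of $(n+3-q_1)$-frames,
$$\tilde\mu_\Phi(\nabla_1,s_1)-\tilde\mu_\Phi(\nabla_0,s_0)=\int_{[0,1]\times M}\Phi(\tilde\nabla).\tag{2}$$

To see this, use a partition of unity to choose a connection $\tilde\nabla^s$ over the cylinder that makes $(s_t)$ parallel and restricts to $\nabla^{s_0}$ and $\nabla^{s_1}$ at the ends. In a local frame extending $(s_t)$, its curvature has at most $q_1-1$ nonzero columns. Hence $c_{q_1}(\tilde\nabla^s)=0$, and
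$$\Phi(\tilde\nabla)=d\big(c_{q_1}(\tilde\nabla^s,\tilde\nabla)\wedge(c_{q_2}\cdots c_{q_m})(\tilde\nabla)\big).$$
Stokes' theorem gives (2).

Whether or not a frame exists, the same formula holds for $\mu_\Phi$ modulo $\mathbb Z$. This follows by evaluating $S_\Phi(\tilde\nabla)$ on the boundary of the cylinder.

Now take $\nabla_t=\nabla_0+t\alpha I$ with $\alpha$ a closed 1-form, and let $\Omega$ be the curvature of $\nabla_0$. The curvature of $\tilde\nabla$ is $\Omega+(dt\wedge\alpha)I$. So the right side of (2) equals
$$\int_M\alpha\wedge\Phi'(\Omega),\qquad\text{where }\Phi'(A)=\frac d{dx}\Big|_{x=0}\Phi(A+xI).\tag{3}$$
The polynomial $\Phi'$ is invariant and homogeneous of degree $n$.

**Changing the contact form.** Let $\theta$ and $\hat\theta$ be pseudo-Einstein. In a local frame $\zeta$ of $K$, write $D^\theta\zeta=\eta\otimes\zeta$ and $D^{\hat\theta}\zeta=\hat\eta\otimes\zeta$. Then
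$$\nabla^{\hat\theta}=\nabla^\theta+\alpha I,\qquad\alpha=\frac{\eta-\hat\eta}{n+2}.$$
The global 1-form $\alpha$ has the three properties required in Theorem 2.

- It is closed, because both connections on $K$ are flat.
- Its real part is exact, because both are metric: $2\operatorname{Re}(\eta-\hat\eta)=d\log(h_\theta/h_{\hat\theta})$.
- It lies in $\Lambda$. For $\zeta=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$, the Tanaka–Webster structure equations give $d\zeta=-\omega_a{}^a\wedge\zeta=\eta\wedge\zeta$. By the Leibniz rule, $d\zeta=\eta\wedge\zeta$ then holds in every frame, and likewise for $\hat\eta$. Hence $\alpha\wedge\zeta=0$.

If $n\ge2$, the integral (3) vanishes by (T2) and Theorem 2. If $n=1$, then $\Phi'$ is a multiple of the trace, so $\Phi'(\Omega)=0$ by (T2). Thus $\mu_\Phi$ and all its lifts are independent of $\theta$.

**Changing the frame.** Formula (2) with $\nabla_t$ constant gives homotopy invariance in $s$. Contact forms make up a convex set, so all canonical 2-frames are homotopic by (T1). This proves case 1.

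Any change of $s$ changes $c_{q_1}(\nabla^s,\nabla^\theta)$ by a closed form. In case 2 the remaining factor $(c_{q_2}\cdots c_{q_m})(\nabla^\theta)$ is exact, so the integral is unchanged. This completes the proof of Theorem 1. ∎

## 5. Complement: the earlier invariants as lifts

This section is not needed for Theorems 1 and 2. It derives from (2) the identifications in [Mat, §§3.4 and 4], following the ideas used there.

**The Burns–Epstein invariant.** Suppose $T^{1,0}$ is trivial. A section of the Cartan bundle gives a frame $e$ of $\mathcal T^\#$ and a trivialization of $K^{-1/(n+2)}$. It thus identifies $\mathcal T$ with $\mathcal T^\#$, and $\nabla^\theta$ with $\nabla^\#+\sigma I$ for a closed 1-form $\sigma$.

The generalized Burns–Epstein invariant $\int_M\Phi(\nabla^e,\nabla^\#)$ is the right side of (2) for the straight path from $\nabla^e$ to $\nabla^\#$. For a subframe $s$ of $e$ we have $\tilde\mu_\Phi(\nabla^e,s)=0$, so this invariant equals $\tilde\mu_\Phi(\nabla^\#,s)$. Since $\Phi'(\Omega)$ is exact on a trivial bundle, (3) shows that it also equals $\tilde\mu_\Phi(\nabla^\theta,s)$.

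For $m=1$, take $s$ to consist of the first and last vectors of $e$. The first is $Z$ and the last has positive $Y$-component, so $s$ is linearly homotopic to $(Z,Y)$.

**Reduction to rank $n+1$.** Let $T$ be the Reeb field. The formulas for the tractor connection [Mar2, §2.4] show that $\Omega Z=0$. They also show that $X\mapsto\nabla^\theta_XZ$ kills $T^{0,1}$, is the identity on $T^{1,0}$, and sends $T$ to $iY$ modulo $Z$. Its image $\underline{\mathcal T}$ is therefore a complement to $\mathbb CZ$. In the splitting $\mathbb CZ\oplus\underline{\mathcal T}$, the connection matrix is
$$\begin{pmatrix}0&u\\\varphi&\Gamma\end{pmatrix},$$
and $\Omega Z=0$ says that $u\wedge\varphi=0$ and $d\varphi+\Gamma\wedge\varphi=0$.

Scale $u$ to zero, and then scale $\varphi$ to zero. On the first cylinder the curvature has zero first column. On the second it has zero first row. In both cases the Chern forms involve only the lower right block, which contains no $dt$. Their integrals over $[0,1]\times z$ therefore vanish for every cycle $z$. So $\nabla^\theta$ and $\Gamma$ have the same differential characters. By (2), they have the same lifts for the frames $(Z,\underline s)$ and $\underline s$.

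**Marugame's invariant.** Suppose $M$ bounds a strictly pseudoconvex domain $\{\rho<0\}$, where $\rho$ is the Fefferman defining function of $\theta$. We use the known fact that $\nabla^\#$ is induced by the Levi-Civita connection of the ambient metric, whose Kähler potential is $|z^0|^2\rho$ ([CG], [Mar2, §6]). Here $z^0$ is the fibre coordinate of a flat frame of $K^{1/(n+2)}$.

In the frame $Z=z^0\partial_0,\partial_1,\dots,\partial_{n+1}$, this says that $\nabla^\theta$ is the restriction to $M$ of the Chern connection of
$$\begin{pmatrix}\rho&\rho_{\bar l}\\\rho_j&\rho_{j\bar l}\end{pmatrix}.$$
Hence $\nabla_kZ=\partial_k$, so $\underline{\mathcal T}$ is the holomorphic tangent bundle of the domain along $M$. Moreover,
$$\rho_{jk}=u_{jk}\rho+\Gamma_{jk}^r\rho_r,\qquad\rho_{jk\bar l}=u_{jk}\rho_{\bar l}+\Gamma^r_{jk}\rho_{r\bar l}.$$
Put $\phi=\log(-\rho)$. Eliminating $u_{jk}$ gives $\Gamma_{jk}^r\phi_{r\bar l}=\partial_{\bar l}(\phi_{jk}+\phi_j\phi_k)$. So $\Gamma$ is the Chern connection of $-i\partial\bar\partial\phi$ plus $\phi_j\delta_k^r+\phi_k\delta_j^r$. By definition, this is the renormalized connection $\overline\nabla$ of [BE2].

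Finally, $\xi=-i\nabla^\theta_TZ$ is the outward $(1,0)$-normal field, and $\xi\equiv Y$ modulo $Z$. Thus $(Z,\xi)$ is homotopic to $(Z,Y)$. The canonical lift for $c_{n+1}$ therefore equals $\int_Mc_{n+1}(\nabla^\xi,\overline\nabla)$, which is Marugame's invariant [Mar1].
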